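\documentclass{amsart}

\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi-Yau threefolds fibred by $M$-polarized K3 surfaces]{A classification of Calabi-Yau threefolds fibred by $H\oplus E_8\oplus E_8$-polarized K3 surfaces}
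\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify, up to flops, the Calabi-Yau threefolds fibred by K3 surfaces polarized by $M=H\oplus E_8\oplus E_8$, the Shioda-Inose partners of Kummer surfaces of products of elliptic curves. No condition is placed on the singular fibres. We compute the Picard number of every such threefold and show that all of them arise by geometric transitions from one family. When the generic fibre has Picard group $M$, we give closed formulas for both Hodge numbers, in terms of local data labelled by ADE root systems and two exceptional types. Setting aside one of the exceptional types, there are exactly $5322$ families of such fibrations.
\end{abstract}

\maketitle

\section{Introduction}

By work of Inose, Shioda \cite{Shioda}, and Clingher and Doran \cite{CD}, the K3 surfaces polarized by the lattice
\[M:=H\oplus E_8\oplus E_8\]
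are tied by a Nikulin involution to the Kummer surfaces of products of elliptic curves. Doran, Harder, Novoseltsev and Thompson \cite{DHNTkummer} carried out this correspondence in families. Their construction takes as input a threefold fibred by $M$-polarized K3 surfaces, and the Calabi-Yau inputs that they treat are those fibred by mirror quartics \cite{DHNTquartic}. In \cite{DHNThigh} they went on to classify the Calabi-Yau threefolds fibred by K3 surfaces polarized by $M\oplus\langle-2n\rangle$, for $n\geq2$. In all of these cases the fibres have one modulus, so the threefolds are pulled back from a family over a modular curve.

The purpose of this paper is to give the classification for the lattice $M$ itself, where the fibres have two moduli and there is no single family over a curve to pull back. Fibred Calabi-Yau threefolds are now known to be bounded, by Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS}, but that theorem gives neither a list of families nor their invariants.

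We first show that the threefolds in question are, up to flops, the minimal models of
\[y^2=x^3+ax+b+z+d/z,\]
where $a,b,d$ are binary forms of degrees $8,12,24$, and we compute the Picard number for every choice of these forms (Theorem \ref{thm:birational}). Each zero $p$ of $d$, of multiplicity $k_p$, is assigned a \emph{type}. The type is either trivial, or an irreducible ADE root system $R_p$, or one of two exceptional types $W_8$ and $W_{11}$.

Our main results concern smooth threefolds whose generic fibre has Picard group $M$. Theorem \ref{thm:hodge} determines their Hodge numbers from the types. In the absence of exceptional types it reads
\begin{align*}
h^{1,1}&=19+k_0+\sum_p\big(k_p\,h(R_p)-\dim R_p\big),\\
h^{2,1}&=19+k_0-\sum_p\rank R_p.
\end{align*}
Here $k_0$ is the total multiplicity of the zeros of trivial type, $h(R)$ is the Coxeter number, and $\dim R$ is the dimension of the corresponding Lie algebra. Theorem \ref{thm:families} shows that each numerically possible configuration of types not involving $W_8$ is realized by exactly one family of smooth fibred Calabi-Yau threefolds, up to flops. There are $5322$ such configurations. The empty one gives a family with Hodge numbers $(43,43)$, from which every Calabi-Yau threefold fibred by $M$-polarized K3 surfaces is obtained by a geometric transition (Corollary \ref{cor:transition}).

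The equation above is well known in the duality between F-theory and the heterotic string \cite{MV}, and much of our local analysis has a precedent there. Aspinwall and Morrison \cite{AM} found the chains of curves produced by placing zeros of $d$ at an ADE singularity. The expression $kh-\dim R$ is familiar from the study of those models \cite{Intriligator}, toric cases were computed in \cite{CPR}, and further degenerations are analysed in \cite{MMS} and \cite{GLMM}. We claim no novelty for the individual chains. What we add is a proof that the local list is complete, with no genericity assumption, together with the global results on $h^{2,1}$, on smoothness and on deformation classes.

Two things are left undone. The configurations containing $W_8$ satisfy our formulas, and some of them occur, but we do not list those that do. Also, when the generic fibre has Picard rank $19$ or $20$ we obtain the birational classification and $h^{1,1}$, but no closed formula for $h^{2,1}$.
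\medskip

The paper is organized as follows. Section \ref{sect:background} collects the facts we need about $M$-polarized K3 surfaces and Weierstrass threefolds. In Section \ref{sect:threefolds} we define the types, analyse the singular fibres and prove the birational classification. In Section \ref{sect:CY} we study deformations, compute the Hodge numbers and construct the families, ending with some examples.

\section{Background material}\label{sect:background}

We work over $\C$. A \emph{minimal Calabi-Yau threefold} is a projective threefold $X$ with $\Q$-factorial terminal singularities, $\omega_X\cong\calO_X$ and $H^1(X,\calO_X)=0$. A \emph{Calabi-Yau threefold} is a smooth one. We use three general results.
\begin{itemize}
\item A variety with canonical singularities has a \emph{terminalization}, that is, a projective crepant birational morphism from a $\Q$-factorial terminal variety \cite{BCHM}.
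\item Birational minimal Calabi-Yau threefolds are connected by flops. If one is smooth then so is the other, and their Hodge numbers agree \cite{Kollar}.
\item Every minimal Calabi-Yau threefold has a smooth small deformation \cite{NS}.
\end{itemize}

\begin{definition}
An \emph{$M$-polarized fibration} on $X$ is a morphism $X\to\Proj^1$ whose generic fibre $X_\eta$ is a K3 surface over $\C(t)$, together with a primitive embedding $M\hookrightarrow\Pic(X_\eta)$ whose image contains a nef and big class. We write $\rho_\eta:=\rank\Pic(X_\eta)\in\{18,19,20\}$.
\end{definition}

\subsection{$M$-polarized K3 surfaces}\label{sect:K3}

An $M$-polarized K3 surface has a distinguished elliptic fibration, with a section and two fibres of type $II^*$, whose components span $M$ \cite{CD,Shioda}. If the classes in $M$ are defined over the ground field, so are these curves. Placing the two fibres at $z=0,\infty$ and rescaling, the Weierstrass equation becomes
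\begin{equation}\label{eq:K3}
y^2=x^3+ax+b+z+d/z,\qquad d\neq0.
\end{equation}
The triple $(a,b,d)$ is unique up to $(a,b,d)\mapsto(u^4a,u^6b,u^{12}d)$. It becomes unique if we prescribe the $2$-form $dx\wedge dz/(yz)$.

Over $\C$, the quantities $a^3/d$ and $b^2/d$ are coordinates on the moduli space. Up to non-zero constants they equal $j_1j_2$ and $(j_1-1)(j_2-1)$, where $j_1,j_2$ are the $j$-invariants of the associated pair of elliptic curves. The Picard rank is $18$ unless these curves are isogenous \cite{CD}.

The affine surface \eqref{eq:K3} is smooth if and only if the polynomial
\begin{equation}\label{eq:Delta}
\Delta:=\Delta_+\Delta_-,\qquad \Delta_\pm:=4a^3+27(b\pm2\sqrt d)^2
\end{equation}
does not vanish. Its singular points give further reducible fibres of the elliptic fibration. Over $\{d\Delta\neq0\}\subset\C^3$, the orthogonal complements of $M$ in $H^2$ form an orthogonal local system $\TT$ of $\Q$-vector spaces of rank $4$.

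At a general point of $\{\Delta=0\}$ the surface acquires one node, so the local monodromy of $\TT$ is a reflection. At a general point of $\{d=0\}$ it degenerates semistably to two rational surfaces meeting along an elliptic curve, as one sees by writing $z'=d/z$. The local monodromy $\sigma$ is then unipotent, with $\rank(\sigma-1)=2$.

\subsection{Weierstrass threefolds}\label{sect:weierstrass}

Let $W\to B$ be a Weierstrass threefold $y^2=x^3+fx+g$ over a smooth surface. A point of $B$ is \emph{non-minimal} if $\mult f\geq4$ and $\mult g\geq6$ there. We may blow up such a point and divide $f$ and $g$ by the fourth and sixth powers of an equation of the exceptional curve. A local generator of the dualizing sheaf of $W$ then pulls back to a generator on the new Weierstrass threefold.

\begin{lemma}\label{lem:cDV}
If $B$ has no non-minimal points, then $W$ is canonical and every crepant exceptional divisor over $W$ maps onto a curve in $B$.
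\end{lemma}
\begin{proof}
The preimage $S$ of a general smooth curve germ through a point of $B$ is a minimal Weierstrass surface, so it has Du Val singularities. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(W,S)$ is plt near $S$. As $W$ is Gorenstein and $S$ is Cartier, $W$ is canonical and each exceptional divisor centred in $S$ has discrepancy at least $1$.
\end{proof}

Define the \emph{weight} of a curve $\Gamma\subset B$ to be the number of prime divisors that map onto it in a terminalization of $W$. This is the number of Galois orbits of components of the Kodaira fibre over the generic point of $\Gamma$. Tate's algorithm \cite{Tate} gives the following values, where leading coefficients are taken in $\C(\Gamma)$.
\begin{itemize}
\item Types $I_0$, $I_1$, $II$, $III$, $III^*$, $II^*$ have weights $1,1,1,2,8,9$.
\item Types $IV$ and $IV^*$ have weights $3$ and $7$ if the leading coefficient of $g$ is a square, and $2$ and $5$ if it is not.
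\item Type $I_0^*$ has weight $2$ plus the number of irreducible factors of the residual cubic.
\item Suppose that the equation is written $y^2=x^3+b_2x^2+g$, with $\ord_\Gamma g=j$. If $\ord_\Gamma b_2=0$ and $j\geq1$, the type is $I_j$. The weight is $j$ if $b_2$ is a square on $\Gamma$, and $1+\lfloor j/2\rfloor$ if it is not. If $\ord_\Gamma b_2=1$ and $j\geq4$, the type is $I^*_{j-3}$. The weight is $j+2$ if the leading coefficient of $g$ (for $j$ even) or of $g/b_2$ (for $j$ odd) is a square, and $j+1$ if it is not.
\end{itemize}

\section{Threefolds fibred by $M$-polarized K3 surfaces}\label{sect:threefolds}

\subsection{Triples and their types}

A \emph{minimal triple of degree $\ell$} consists of binary forms $a,b,d$ of degrees $4\ell,6\ell,12\ell$, with $d\neq0$, which do not vanish to orders at least $4,6,12$ at any common point. By Section \ref{sect:K3}, an $M$-polarized K3 surface over $\C(t)$ is given by a minimal triple, unique up to scaling by $u\in\C^*$.

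A minimal triple defines a conic bundle $\bar B=\{zz'=dw^2\}$ over $\Proj^1$ and a Weierstrass threefold
\begin{equation}\label{eq:Xbar}
\bar X\colon\quad y^2=x^3+aw^4x+w^5(z+z'+bw)
\end{equation}
over $\bar B$. This is a normal projective Gorenstein compactification of \eqref{eq:K3}. Over the affine $t$-line its dualizing sheaf is generated by $dx\wedge dz\wedge dt/(yz)$, written in the coordinates of \eqref{eq:K3}. Since $x$ and $y$ have degrees $2\ell$ and $3\ell$, we get $K_{\bar X}\sim(\ell-2)F$, where $F$ is a fibre over $\Proj^1$.

\begin{definition}
Let $p$ be a zero of $d$, and let $\alpha,\beta,\delta,k$ be the orders of $a$, $b$, $4a^3+27b^2$, $d$ at $p$. The first three may be infinite. The \emph{type} of $p$ is given by the last row of Table \ref{table:types} whose conditions hold, with $n$ as large as possible. That row also defines integers $c_p$ and $r_p$. The \emph{configuration} of the triple is the multiset of pairs $(\text{type},k)$ at the zeros of non-trivial type.
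\end{definition}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|c|c|}
\hline
Type & Conditions & $k$ & $c_p$ & $r_p$\\
\hline
trivial & none & $\geq1$ & $k$ & $-k$\\
$A_{n-1}$, $n\geq2$ & $\alpha=0$, $\delta\geq n$ & $\geq2n$ & $nk-(n^2-1)$ & $n-1$\\
$A_1$ & $\alpha\geq1$, $\beta\geq2$ & $\geq4$ & $2k-3$ & $1$\\
$A_2$ & $\alpha\geq2$, $\beta\geq2$ & $\geq6$ & $3k-8$ & $2$\\
$D_4$ & $\alpha\geq2$, $\beta\geq3$ & $\geq7$ & $6k-28$ & $4$\\
$D_n$, $n\geq5$ & $\alpha=2$, $\delta\geq n+2$ & $\geq2n-1$ & $(2n-2)k-n(2n-1)$ & $n$\\
$W_8$ & $\alpha\geq4$, $\ord(b^2-4d)\geq10$ & $=8$ & $21$ & $9$\\
$E_6$ & $\alpha\geq3$, $\beta\geq4$ & $\geq9$ & $12k-78$ & $6$\\
$E_7$ & $\alpha\geq3$, $\beta\geq5$ & $\geq10$ & $18k-133$ & $7$\\
$E_8$ & $\alpha\geq4$, $\beta\geq5$ & $\geq10$ & $30k-248$ & $8$\\
$W_{11}$ & $\alpha\geq4$, $\beta\geq6$ & $=11$ & $111$ & $9$\\
\hline
\end{tabular}
\end{center}
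\caption{Types of zeros of $d$.}
\label{table:types}
\end{table}

For an ADE type $R$ we have $r_p=\rank R$ and $c_p=c(R,k):=k\,h(R)-\dim R$.

\subsection{Singular fibres}

\begin{proposition}\label{prop:fibres}
The threefold $\bar X$ is canonical. In a terminalization of $\bar X$, the fibre over $p$ has $c_p+1$ components if $d(p)=0$, and is irreducible otherwise.
\end{proposition}

\begin{proof}
We pull $\bar X$ back to the minimal resolution of $\bar B$, which is crepant, and blow up non-minimal points until none remain. We shall see that this process stops. By Lemma \ref{lem:cDV}, $\bar X$ is then canonical, and the number $N$ of components over $p$ is the sum of the weights of the curves over $p$.

Along the two sections $\{w=0\}$ the constant term of \eqref{eq:Xbar} has multiplicity $5$, so we may set $w=1$. Thus $f=a$ and $g=b+z+z'$. If $d(p)\neq0$, there is a single curve over $p$. It has type $I_0$, and $\mult g\leq2$ at its points, so $N=1$.

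Now let $d=t^k$ in a local coordinate at $p$. The resolved conic bundle has a chain $\Gamma_0,\ldots,\Gamma_k$ over $p$. Along $\Gamma_i$ the functions $t,z,z'$ have orders $1,i,k-i$, and $u=z/t^i$ is a coordinate. So $g$ has order $\min(i,k-i,\beta)$. For $i\leq k/2$ its leading coefficient is
\begin{equation}\label{eq:leading}
\begin{cases}
u&\text{if } i<k/2 \text{ and } i<\beta,\\
u+b_0&\text{if } i=\beta<k/2,\\
b_0&\text{if } i>\beta,\\
u+b_0+u^{-1}&\text{if } i=k/2\leq\beta,
\end{cases}
\end{equation}
where the constant $b_0$ can vanish only in the last case. The other half of the chain is symmetric.

At a node of the chain, with local coordinates $\xi,\eta$, the function $g$ is a monomial times a unit. The one exception is the middle node when $k$ is odd and $k<2\beta$, where $g=(\xi\eta)^{(k-1)/2}(\xi+\eta+\cdots)$. Put $e=\min(3\alpha,2\beta)$. By minimality, $\min(e,k)<12$.

\smallskip\noindent\emph{Case 1: $e=0$.} There are no non-minimal points. If $\delta=0$, all weights are $1$ and $N=k+1$. If $\delta>0$, a translation of $x$ turns the cubic into $x^3+b_2x^2+b_6$, where $b_2(t)$ is a unit and $b_6(t)$ has order $\delta$. For $0<i<k$ the weight of $\Gamma_i$ is therefore $\min(i,k-i,\delta)$. With $n=\min(\delta,\lfloor k/2\rfloor)$ we get $N=2+n(k-n)$, as required.

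\smallskip\noindent\emph{Case 2: $k\leq e$.} Here $k\leq11$. The inequality $3\ord f\geq2\ord g$ holds along each $\Gamma_i$, and likewise for multiplicities at the nodes. It persists when nodes are blown up. So a node is non-minimal exactly when $\mult g\geq6$, and we may record each curve by the order of $g$ along it. At a monomial node with orders $i,j$, where $i+j\geq6$, we insert a curve of order $i+j-6$. At the middle node, for odd $k\geq7$, we insert a curve of order $k-6$, on which the leading coefficient of $g$ has one simple zero away from the nodes.

For $k\leq6$ nothing is inserted. Write
\[\mathsf T:=0,1,2,3,1,4,1,3,2,1,0.\]
The remaining chains are
\[
\begin{array}{ll}
k=7\colon & 0,1,2,3,1,3,2,1,0\\
k=8\colon & \mathsf T\\
k=9\colon & 0,1,2,3,1,4,1,3,1,4,1,3,2,1,0\\
k=10\colon & \mathsf T,5,\mathsf T\\
k=11\colon & \mathsf T,5,\mathsf T,5,\mathsf T,5,\mathsf T.
\end{array}
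\]
Each curve of order $2$ or $4$ has a neighbour of order $1$, so its leading coefficient is not a square. Each curve of order $3$ has a neighbour of order prime to $3$, so its residual cubic is totally ramified at that node and is irreducible. The orders $0,\ldots,5$ therefore have weights $1,1,2,3,5,9$. In particular $\mathsf T$ has total weight $21$.

Any other non-minimal point is a zero of a leading coefficient of $g$. By \eqref{eq:leading}, it lies on a curve of order $5$, or it is a double zero on the middle curve for $k=8$. A simple zero on a curve of order $5$ is removed by one blow-up, which adds a curve of weight $1$.

At a double zero we may choose the sign of $\sqrt d$ so that $g=b'+t^{k/2}v^2\cdot(\text{unit})$, where $b'=b-2\sqrt d$ has order greater than $k/2$ and $v$ is a coordinate on $\Gamma_{k/2}$. If $k=8$, this point is non-minimal exactly when $\alpha\geq4$ and $\ord b'\geq6$, which is the condition $W_8$. If $k=10$ it is always non-minimal. In the chart $v=tv_1$ of the blow-up, the equation is
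\begin{equation}\label{eq:double}
y^2=x^3+(a/t^4)x+b'/t^6+t^{k/2-4}v_1^2\cdot(\text{unit}).
\end{equation}
The exceptional curve has weight $1$, and this chart has no non-minimal points. For $k=8$ the other chart has none either. For $k=10$ a simple zero remains on $\Gamma_5$, and contributes one more curve of weight $1$.

For $k=1,\ldots,11$ we obtain
\begin{equation}\label{eq:small}
N-1=1,\ 2,\ 3,\ 5,\ 7,\ 10,\ 14,\ 20,\ 30,\ 52,\ 111,
\end{equation}
except that $20$ becomes $21$ in type $W_8$. These are the values of $c_p$, the types for $k=4,\ldots,11$ being $A_1$, $A_1$, $A_2$, $D_4$, $D_4$ (or $W_8$), $E_6$, $E_8$, $W_{11}$.

\smallskip\noindent\emph{Case 3: $k>e$ and $e\in\{2,3,4\}$.} There are no non-minimal points. If $e=2$, all weights are $1$. If $e=3$, the curves $\Gamma_2,\ldots,\Gamma_{k-2}$ have type $III$, so $N=2k-2$. If $e=4$ they have type $IV$, with weight $2$ at the two ends and $3$ elsewhere, so $N=3k-7$. For $k=5$ the last value is also the one for $A_1$.

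\smallskip\noindent\emph{Case 4: $k>e=6$.} If $\delta>6$, translate $x$ so that the cubic is $x^3+b_2x^2+b_6$, with $\ord b_2=1$ and $\ord b_6=\delta-3$. Then \eqref{eq:leading} applies with $b_6$ in place of $b$. In all cases put $\gamma=\min(\delta-3,\lfloor k/2\rfloor)$ and $\gamma_i=\min(i,k-i,\gamma)$.

The weights of $\Gamma_0,\ldots,\Gamma_3$ are $1,1,2,3$. The weight of $\Gamma_i$ is $i+1$ for $4\leq i\leq\gamma$, and $\gamma+2$ for $\gamma<i<k-\gamma$. The non-minimal points are the nodes with $j:=\min(\gamma_i,\gamma_{i+1})\geq3$, and one blow-up removes each. The new curve has type $I_0$ if $\delta=6$. Otherwise it has type $I_{2j-6}$ or $I_{2j-5}$, and $b_2$ is not a square on it. Its weight is thus $j-2$.

The part of the chain from $\Gamma_0$ to $\Gamma_\gamma$ has total weight $\gamma^2-\gamma+1$. If $k>2\gamma$, then
\[N=2(\gamma^2-\gamma+1)+(k-2\gamma-1)(\gamma+2)+(k-2\gamma)(\gamma-2)=c(D_{\gamma+1},k)+1.\]
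If $k=2\gamma$, then $N=2(\gamma^2-\gamma+1)-(\gamma+1)=c(D_\gamma,k)+1$. In each case this is the type of $p$.

\smallskip\noindent\emph{Case 5: $k>e=8$.} We use the notation of Case 2. The chain begins and ends with $0,1,2,3,1,4$, of total weight $13$. The $k-9$ other curves $\Gamma_i$ have order $4$ and weight $7$. At each of the $k-8$ nodes between curves of order $4$ we insert $0,2,0$, with weights $1,3,1$. So $N=26+7(k-9)+5(k-8)=12k-77$.

\smallskip\noindent\emph{Case 6: $k>e=9$.} As before, the chain from $\Gamma_0$ to $\Gamma_4$ has total weight $13$. Between $\Gamma_4$ and $\Gamma_5$ we insert four curves, on which $(f,g)$ has orders $(1,1),(2,3),(1,2),(0,1)$, with weights $1,3,2,1$. The curves $\Gamma_5,\ldots,\Gamma_{k-5}$ have type $III^*$. Between consecutive ones we insert curves of types $I_0,III,I_0^*,III,I_0$. The residual cubic of the middle one is $x(x^2+f_0)$ with $f_0$ not a square, so the weights are $1,2,4,2,1$. There are no other non-minimal points, because $f$ is locally a monomial times a unit and has order at most $3$ on every curve. So $N=40+8(k-9)+10(k-10)=18k-132$.

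\smallskip\noindent\emph{Case 7: $k>e=10$.} The chain is $\mathsf T,5,\mathsf T,\ldots,5,\mathsf T$, with $k-9$ curves of order $5$. The simple zeros on $\Gamma_5$ and $\Gamma_{k-5}$ add two curves of weight $1$. So $N=21(k-8)+9(k-9)+2=30k-247$.
\end{proof}

\subsection{The birational classification}

Let $\calU\subset\C^{47}$ be the open set of minimal triples of degree $2$. The group $\GL_2$ acts on it, accounting for both the coordinate on $\Proj^1$ and the scaling by $u$.

\begin{theorem}\label{thm:birational}
Terminalization of \eqref{eq:Xbar} gives a bijection between $\calU/\GL_2$ and the minimal Calabi-Yau threefolds with an $M$-polarized fibration, up to birational maps preserving the fibration and the sublattice $M$. The Picard number of such a threefold is
\begin{equation}\label{eq:picard}
\rho(X)=1+\rho_\eta+\sum_pc_p.
\end{equation}
\end{theorem}
\begin{proof}
An $M$-polarized fibration determines a minimal triple of some degree $\ell$. The threefold $\bar X$ is canonical with $K_{\bar X}\sim(\ell-2)F$, so it has Kodaira dimension $0$ only if $\ell=2$.

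Conversely, if $\ell=2$ then a terminalization $X$ of $\bar X$ has trivial canonical class. It has $H^1(X,\calO_X)=0$, because it has rational singularities and is fibred by K3 surfaces over $\Proj^1$.

Restriction $\Pic(X)_\Q\to\Pic(X_\eta)_\Q$ is surjective. Its kernel has a basis consisting of $F$ and all but one of the components of each fibre. Now apply Proposition \ref{prop:fibres}.
\end{proof}

\begin{remark}
The Nikulin involution is $(y,z)\mapsto(-y,d/z)$. So the Kummer fibred threefolds that the construction of \cite{DHNTkummer} produces from these threefolds are, birationally, the double covers $v^2=(x^3+ax+b+s)(s^2-4d)$ with $(a,b,d)\in\calU$.
\end{remark}

\section{The families of Calabi-Yau threefolds}\label{sect:CY}

\subsection{Deformations}

We write $X_T$ for a terminalization of the threefold $\bar X_T$ defined by $T\in\calU$. We need to compare deformations of $T$ with deformations of $X_T$.

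\begin{lemma}\label{lem:semicontinuity}
If $T'$ is sufficiently close to $T$, then $\sum c_{p'}\leq\sum c_p$. Equality holds only if $T'$ and $T$ have the same configuration.
\end{lemma}
\begin{proof}
Let $p'$ be one of the zeros of $d'$ near $p$, with multiplicity $k'\leq k$. These multiplicities add up to $k$.

The point $p$ has trivial type exactly when $k\leq3$ or the surface $S=\{y^2=x^3+ax+b\}$ is smooth over $p$. In that case $p'$ also has trivial type. For the other types it suffices to show that $c_{p'}/k'\leq c_p/k$, with equality only if $k'=k$ and the types agree. Since $c_p/k>1$, we may assume that $p'$ has non-trivial type.

Suppose that $p$ falls under Case 2 above. The ratios $c_p/k$ given by \eqref{eq:small} increase strictly for $k\geq4$, with either value at $k=8$. By Table \ref{table:types}, each value in \eqref{eq:small} is the largest one possible for its $k$ and is attained by only one type. The sole exception is that $W_8$ exceeds $D_4$ at $k=8$. But a limit of points of type $W_8$ that still has $k=8$ is again of type $W_8$. This settles Case 2.

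In the remaining cases $p'$ cannot have type $W_{11}$. It can have type $W_8$ only if $p$ has type $E_6$ or $E_8$, and then $c_p/k\geq30/9>21/8$. So let $p$ and $p'$ have ADE types $R$ and $R'$. The surface $S$ has a Du Val singularity over $p$, or one of type $A_\infty$ or $D_\infty$, and $R'$ is a subdiagram of its diagram. Since $k$ satisfies the lower bound required for $R'$, it follows from Table \ref{table:types} that $R'$ is a subdiagram of $R$.

We claim that
\[c(R',k')/k'\leq c(R',k)/k\leq c(R,k)/k.\]
The first inequality is clear, and is strict if $k'<k$. For the second, let $R'\neq R$. As $h(R')<h(R)$, it is enough to check that $c(R',k)<c(R,k)$ at the least $k$ allowed for $R$. We have $c(A_{j-1},k)=1+j(k-j)$ and $c(D_j,k)-c(D_{j-1},k)=2k-4j+3$. These give the claim for $R=A_{n-1}$ and $R=D_n$. For $k=9$, types $A$ and $D$ give at most $27$, while $E_6$ gives $30$. For $k=10$ they give at most $35$, while $E_6,E_7,E_8$ give $42,47,52$.
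\end{proof}

\begin{lemma}\label{lem:deformX}
Let $X$ be a minimal Calabi-Yau threefold with an $M$-polarized fibration and $\rho_\eta=18$. Every smooth small deformation $X_s$ of $X$ inherits such a fibration, with $\rho_\eta=18$ and the same configuration.
\end{lemma}
\begin{proof}
Line bundles extend to $X_s$, because $H^2(X,\calO_X)=0$. The singularities of $X$ are isolated hypersurface singularities, whose Milnor fibres are $2$-connected, so $H^2(X_s)\cong H^2(X)$. The pencil $|F|$ extends because $H^1(X,\calO_X(F))=0$. The image of $H^2(X_s)$ in the cohomology of a smooth fibre is constant. Thus $X_s$ has an $M$-polarized fibration with $\rho_\eta=18$ and $\rho(X_s)=\rho(X)$.

Choose volume forms $\Omega_s$ depending holomorphically on $s$, and scale the triple of $X_s$ so that $\Omega_s=dx\wedge dz\wedge dt/(yz)$. Its value at a fixed general $t$ is the triple of a holomorphically varying K3 surface with a $2$-form, so it is continuous in $s$. By interpolation, the coefficients of the triple are continuous too. Finally $\sum c_p$ is constant by \eqref{eq:picard}, so Lemma \ref{lem:semicontinuity} applies.
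\end{proof}

\begin{lemma}\label{lem:deformT}
Let $Z\subset\calU$ be an irreducible subvariety, let $T_0\in Z$, and let $T\in Z$ be very general. For suitable choices of terminalizations, there is a crepant birational morphism $X_{T_0}\to X'$ such that $X'$ deforms to $X_T$, compatibly with the fibrations. If $T$ and $T_0$ have the same configuration and $\rho_\eta=18$ for $T_0$, then $X_{T_0}\to X'$ is an isomorphism.
\end{lemma}
\begin{proof}
Choose a smooth curve $C\to Z$ through $T_0$ and $T$, and let $\bar\calX\to C$ be the family \eqref{eq:Xbar}. After a finite base change, we may assume that a terminalization $\calX\to\bar\calX$ restricts to a terminalization of the very general fibre, and that $\Pic(\calX)_\Q\to\Pic(X_T)_\Q$ is onto.

By Proposition \ref{prop:fibres} and inversion of adjunction, $(\bar\calX,\bar X_{T_0})$ is plt. So no crepant divisor is centred in $\bar X_{T_0}$. The fibre $X'$ of $\calX$ over $T_0$ is therefore irreducible, normal and crepant over $\bar X_{T_0}$. Take $X_{T_0}$ to be a terminalization of $X'$.

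A line bundle on $\calX$ that is numerically trivial on $X'$ is numerically trivial on $X_T$. Hence $\rho(X_T)\leq\rho(X')\leq\rho(X_{T_0})$. Under the last assumptions, \eqref{eq:picard} forces equality, so $X_{T_0}\to X'$ contracts no curve.
\end{proof}

\subsection{Hodge numbers}

Suppose that $\rho_\eta=18$. Then the form $\Delta$ of degree $48$ is not identically zero, since otherwise the elliptic fibration on $X_\eta$ would have a third reducible fibre. Pull $\TT$ back to an open subset of $\Proj^1$. For $p\in\Proj^1$ let $\sigma_p$ be the local monodromy, and put $m_p=\rank(\sigma_p-1)$. Set $r_p=0$ if $d(p)\neq0$.

\begin{lemma}\label{lem:monodromy}
For every $p\in\Proj^1$ we have $m_p\leq\ord_p\Delta-2r_p$.
\end{lemma}
\begin{proof}
Perturb the arc $(a,b,d)$ near $p$ so that it meets $\{d\Delta=0\}\subset\C^3$ transversally at general points. By Section \ref{sect:K3}, $\sigma_p$ is a product of $\ord_p\Delta$ reflections and $k$ unipotent elements $\sigma$ with $\rank(\sigma-1)=2$. So $m_p\leq\ord_p\Delta+2k$, which proves the lemma if $d(p)\neq0$ or $p$ has trivial type. An orthogonal transformation $\sigma$ has determinant $(-1)^{\rank(\sigma-1)}$, so we also get
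\begin{equation}\label{eq:parity}
m_p\equiv\ord_p\Delta\pmod2.
\end{equation}
Moreover, \eqref{eq:Delta} gives
\begin{equation}\label{eq:order}
\ord_p\Delta\geq2\min(\delta,\ \beta+k/2,\ k).
\end{equation}

Let $p$ have type $A_{n-1}$ with $\alpha=0$. Then $\ord_p\Delta\geq2n$. In the coordinates of Case 1, take a branch of $y$ over the torus $\{|x|=\varepsilon,\ |z|=\varepsilon^3\}$, with $\varepsilon$ small. This defines a $2$-cycle for all small $t$, on which $dx\wedge dz/(yz)$ has non-zero period. Its projection to $\TT$ is a non-zero invariant vector, so $m_p\leq3$. Together with \eqref{eq:parity}, this gives $m_p\leq\ord_p\Delta-2(n-1)$.

For the remaining types other than $W_8$, Table \ref{table:types} and \eqref{eq:order} give $\ord_p\Delta\geq2r_p+4$. This suffices, as $m_p\leq4$.

In type $W_8$, one of $\Delta_\pm$ has order $8$ and the other has order at least $12$. By \eqref{eq:parity}, only the case $\ord_p\Delta=20$ needs an argument. Then \eqref{eq:double} is a family of affine open subsets of the fibres, whose member at $t=0$ is a smooth Milnor fibre of type $A_2$. Its spheres span an invariant lattice $A_2$ in the nearby fibres. They lie in the affine surface \eqref{eq:K3}, so they are orthogonal to $M$. Hence $m_p\leq2=20-18$.
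\end{proof}

\begin{theorem}\label{thm:hodge}
Let $X$ be a Calabi-Yau threefold with an $M$-polarized fibration and $\rho_\eta=18$. Then
\[h^{1,1}(X)=19+\sum_pc_p,\qquad h^{2,1}(X)=19-\sum_pr_p.\]
\end{theorem}
\begin{proof}
The first formula is \eqref{eq:picard}. We prove the second by two inequalities.

For the upper bound, Lemma \ref{lem:deformX} lets us replace $X$ by a very general small deformation. A rational class in $H^3(X)$ that is orthogonal to $H^{3,0}$ is then orthogonal to it over the whole deformation space. By differentiation it is orthogonal to $H^{2,1}$ as well, and so it vanishes.

In particular, no non-zero class in $H^3(X,\Q)$ is supported on finitely many fibres. Let $j\colon U\to\Proj^1$ be the inclusion of a dense open set over which the fibration is smooth. As in \cite[Section 4]{DHNTkummer}, the Leray spectral sequence \cite{Zucker} now gives $H^3(X,\Q)\cong H^1(\Proj^1,j_*\TT)$.

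An invariant section of $\TT$ would come from $H^2(X,\Q)=\Pic(X)_\Q$, contradicting $\rho_\eta=18$. So $j_*\TT$ has no $H^0$ and, by duality, no $H^2$. The Euler-Poincar\'e formula and Lemma \ref{lem:monodromy} give
\[2h^{2,1}(X)+2=\sum_pm_p-8\leq48-2\sum_pr_p-8.\]

For the lower bound, let $T_0$ be the triple of $X$. For each zero $p$ of non-trivial type, introduce an unknown point $p'$ near $p$. Impose on a nearby triple the $k$ equations $\ord_{p'}d\geq k$, together with the following.
\begin{itemize}
\item For $A_{n-1}$ with $\alpha=0$, impose $\delta\geq n$.
\item For $D_n$, impose $\alpha\geq2$ and $\beta\geq3$, and then the $n-4$ further equations $\delta\geq n+2$.
\item For $E_6$, $E_7$, $E_8$ and $W_{11}$, impose the bounds on $\alpha$ and $\beta$ in Table \ref{table:types}.
\item For $W_8$, impose $\alpha\geq4$ and $\beta\geq4$, and then the two further equations $\ord_{p'}(b^2-4d)\geq10$.
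\item For $A_1$ or $A_2$ with $\alpha>0$, introduce another unknown $x_0$. Require the curve $x^3+ax+b=0$ to be singular at $(x_0,p')$, with degenerate Hessian in the case of $A_2$.
\end{itemize}
In each case the equations outnumber the new unknowns by $k+r_p$, and a triple determines the new unknowns up to finitely many choices. The resulting triples have $c_{p'}\geq c_p$, so by Lemma \ref{lem:semicontinuity} they have the same configuration as $T_0$. Hence $T_0$ lies on an irreducible subvariety $Z\subset\calU$, whose general point has this configuration, with
\[\dim Z\geq47-\sum_p(k_p+r_p)=23-\sum_pr_p.\]
Here we may sum over all zeros of $d$, since $k_p+r_p=0$ for those of trivial type.

By Lemma \ref{lem:deformT}, for very general $T\in Z$ the threefold $X_T$ is smooth with the Hodge numbers of $X$. These threefolds form a smooth family over a generically finite cover of an open subset of $Z$. By Theorem \ref{thm:birational}, the local classifying map to the deformation space has fibres of dimension at most $4$. Thus $h^{2,1}(X)\geq\dim Z-4\geq19-\sum_pr_p$.
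\end{proof}

\begin{corollary}
For $X$ as in Theorem \ref{thm:hodge} we have $h^{2,1}\leq43\leq h^{1,1}\leq491$. If no exceptional type occurs, the Euler characteristic of $X$ is
\[2\sum_ph(R_p)\,(k_p-\rank R_p),\]
where the sum is over the zeros of non-trivial type.
\end{corollary}
\begin{proof}
For $k_p\leq24$, Table \ref{table:types} gives $r_p\geq-k_p$ and $1\leq c_p/k_p\leq472/24$. For the last statement use $\dim R=(h(R)+1)\rank R$.
\end{proof}

\subsection{Constructing the families}

Call two Calabi-Yau threefolds with $M$-polarized fibrations \emph{equivalent} if they are related by a chain of deformations and birational maps that preserve the fibration and the sublattice $M$. By Lemma \ref{lem:deformX}, equivalent fibrations with $\rho_\eta=18$ have the same configuration.

Call a multiset of pairs $(\tau_i,k_i)$ \emph{admissible} if each $\tau_i$ is a non-trivial type, each $k_i$ is allowed for $\tau_i$ by Table \ref{table:types}, and $\sum k_i\leq24$.

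\begin{theorem}\label{thm:families}
Every admissible multiset not involving $W_8$ is the configuration of exactly one equivalence class of Calabi-Yau threefolds with an $M$-polarized fibration and $\rho_\eta=18$. There are $5322$ such classes.
\end{theorem}
\begin{proof}
Attach a pair $(\alpha_i,o_i)$ to each $\tau_i$ as follows:
\[
\begin{array}{c|cccccc}
\tau_i&A_{n-1}&D_n&E_6&E_7&E_8&W_{11}\\ \hline
(\alpha_i,o_i)&(0,n)&(2,n-1)&(3,4)&(3,5)&(4,5)&(4,6)
\end{array}
\]
Then $\alpha_i+o_i=r_i+1$. Since $\alpha_i=2$ requires $k_i\geq7$ and $\alpha_i\geq3$ requires $k_i\geq9$, we have $\sum\alpha_i\leq8$. Also $2o_i\leq k_i$, except that $2o_i=k_i+1$ for $W_{11}$. If $W_{11}$ occurs twice there is no room for another type. Hence $\sum o_i\leq12$.

We parametrize a set of triples in four steps.
\begin{enumerate}
\item Choose distinct points $p_i\in\Proj^1$.
\item Choose $a$ vanishing to order at least $\alpha_i$ at $p_i$. If $\tau_i$ is $A_{n-1}$, or $D_n$ with $n\geq5$, require the order to be exactly $\alpha_i$ and choose a local square root $s_i$ of $-a/3$. For the other types put $s_i=0$.
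\item Choose $b$ so that $b-2s_i^3$ vanishes to order at least $o_i$ at $p_i$.
\item Choose $d$ vanishing to order $k_i$ at $p_i$.
\end{enumerate}
The choices in (3) form an affine space of dimension $13-\sum o_i\geq1$. The square roots in (2) amount to square roots of certain linear forms on the space of allowed $a$, which has dimension $9-\sum\alpha_i$. If this dimension is at least $2$, the linear forms are pairwise non-proportional. If it is $1$, the bound $\sum k_i\leq24$ leaves room for at most one square root. In both cases the resulting cover is irreducible. So the minimal triples obtained in this way have an irreducible closure $Z\subset\calU$, with
\[\dim Z=47-\sum(k_i+r_i).\]

For a general point of $Z$, the orders in (2) and (3) are exactly $\alpha_i$ and $o_i$, and the other zeros of $d$ are simple. The triple is therefore minimal and has the given configuration. At a fixed general $t$ we can vary $b(t)$ and $d(t)$ independently, keeping $a(t)\neq0$ fixed. So for very general $T\in Z$ some fibre has Picard rank $18$, and $\rho_\eta=18$. By \cite{NS} and Lemma \ref{lem:deformX}, $X_T$ deforms to a smooth threefold with the same configuration. This proves existence.

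For uniqueness, let $X$ be any smooth example with this configuration. By Theorem \ref{thm:hodge} and the local Torelli theorem, the triples of its small deformations fill out a set of dimension $h^{2,1}(X)+4=\dim Z$.

A triple with this configuration lies in $Z$ unless $a$ vanishes at one of its points of type $A_1$ or $A_2$. Such triples are parametrized in the same way, with $(\alpha_i,o_i)=(1,2)$ or $(2,2)$ and $s_i=0$ at those points. The conditions remain independent, because $\alpha_i\leq2k_i/5$ gives $\sum\alpha_i\leq9$. As $\alpha_i+o_i=r_i+2$ at those points, these triples form sets of dimension less than $\dim Z$. So some deformation of $X$ has its triple in $Z$. By Lemma \ref{lem:deformT}, $X$ is equivalent to $X_T$ for very general $T\in Z$.

It remains to count. The number $n_k$ of non-trivial types other than $W_8$ allowed for $k=4,\ldots,11$ is $1,1,2,3,4,6,9,11$, and $n_k=k-1$ for $k\geq12$. We need the sum of the coefficients of $q^0,\ldots,q^{24}$ in $\prod_{k\geq4}(1-q^k)^{-n_k}$. The multisets with $0,1,\ldots,6$ members contribute
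\[1+258+2596+2099+343+24+1=5322.\qedhere\]
\end{proof}

The theorem counts fibrations. A single threefold may carry inequivalent ones.

\begin{corollary}\label{cor:transition}
Let $X$ be a minimal Calabi-Yau threefold with an $M$-polarized fibration, with any value of $\rho_\eta$. After flops, $X$ has a crepant birational morphism onto a threefold that deforms to a Calabi-Yau threefold in the class with empty configuration, whose Hodge numbers are $(43,43)$.
\end{corollary}
\begin{proof}
The triples of the smooth members of this class fill out a set of dimension $47$, so $X_T$ belongs to the class for very general $T\in\calU$. Apply Lemma \ref{lem:deformT} with $Z=\calU$.
\end{proof}

\subsection{Examples}

\begin{example}
Some configurations and their Hodge numbers $(h^{1,1},h^{2,1})$ are
\[
\begin{array}{l|c}
(E_8,24)&(491,11)\\
(E_8,12),\ (E_8,12)&(243,3)\\
(E_8,10),\ (E_8,10),\ (A_1,4)&(128,2)\\
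(E_8,13),\ (W_{11},11)&(272,2)
\end{array}
\]
These agree with the Hodge numbers of the mirrors of the Calabi-Yau hypersurfaces in $\Proj(1,1,12,28,42)$, $\Proj(1,1,2,8,12)$, $\Proj(1,1,2,2,6)$ and $\Proj(1,1,1,6,9)$.
\end{example}

\begin{example}
The type $W_8$ does occur. Take
\[a=0,\qquad b=t^4(t-1)^3(2t-1),\qquad d=t^9(t-1)^7.\]
Then $b^2-4d=t^8(t-1)^6$, so the types at $0,1,\infty$ are $E_6$, $D_4$, $W_8$. One of $j_1,j_2$ is zero and the other is non-constant, so $\rho_\eta=18$. By \cite{NS} and Lemma \ref{lem:deformX}, there is a smooth threefold with this configuration. It has $h^{1,1}=19+30+14+21=84$ and $h^{2,1}=19-6-4-9=0$.
\end{example}

\begin{example}
Consider the fibration of the quintic mirror by mirror quartics that is used in \cite[Section 4]{DHNTkummer}. It has $\rho_\eta=19$. From the invariants computed there, $d$ has two zeros. Over the cusp we have $\alpha=0$, $\delta=5$, $k=15$, which is type $A_4$ with $c_p=51$. At the other zero we have $(\alpha,\beta,k)=(3,5,9)$, which is type $E_6$ with $c_p=30$. Formula \eqref{eq:picard} gives $h^{1,1}=1+19+51+30=101$, as it should. The family with the same configuration and $\rho_\eta=18$ has Hodge numbers $(100,9)$.
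\end{example}

\end{document}
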